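\documentclass[a4paper,12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\alg}[1]{\mbox{\upshape\texttt{#1}}}
\newcommand{\A}{\alg{A}}
\newcommand{\OPT}{\alg{OPT}}
\newcommand{\MTF}{\alg{MTF}}
\newcommand{\TS}{\alg{TS}}
\newcommand{\BIT}{\alg{BIT}}
\newcommand{\COMB}{\alg{COMB}}
\newcommand{\calA}{\mathcal{A}}

\title{A Short Proof of the Optimal Lower Bound\\
for Projective List Update Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A list update algorithm is projective if it orders each pair of items
using only the requests to that pair. Amb\"uhl, G\"artner and von Stengel
proved that, in the partial cost model and on at least three items, no
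randomized projective algorithm has a competitive ratio below $1.6$, the
ratio of \COMB. Their proof rests on a classification of all projective
algorithms. We give a short proof of the same theorem that needs no
classification. Projectivity is used in a single lemma, which says that
among five related request sequences at least one ends with a request to
an item that is not at the front. An adversary tossing fair coins turns
this into an online cost of $7/8+1/8$ per round, against an offline cost
of at most~$5/8$.

\medskip
\noindent\textbf{Keywords:}
list update, list factoring, randomized online algorithms.

\medskip
\noindent\textbf{AMS subject classifications:} 68W27, 68W40, 68P05.
\end{abstract}

\section{Introduction}

In the \emph{list update problem} \cite{ST85}, an algorithm keeps a set of
items in a linear list and serves a sequence of requests to them. In the
\emph{partial cost model}, used throughout this paper, an access costs the
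number of items that precede the requested one. The accessed item may then
be moved forward for free, and neighboring items may be exchanged at any
time for one unit.

An \emph{online} algorithm sees a request only after serving the earlier
ones. Let $\OPT(\sigma)$ be the least cost of serving a sequence $\sigma$
that is known in advance. A randomized online algorithm $\calA$ is
\emph{$c$-competitive} if there is a constant $b$ such that its cost
satisfies
\begin{equation}\label{e:comp}
E[\calA(\sigma)]\le c\cdot\OPT(\sigma)+b
\qquad\text{for all }\sigma .
\end{equation}
Here $\sigma$ is fixed independently of the algorithm's random choices.

The deterministic algorithms move-to-front (\MTF) \cite{ST85} and
timestamp (\TS) \cite{A98} are $2$-competitive. Randomization helps
\cite{I91,RWS94}: the algorithm \COMB\ of Albers, von Stengel and Werchner
\cite{ASW95}, a mixture of \TS\ with the algorithm \BIT\ of \cite{RWS94},
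is $1.6$-competitive. For unrestricted algorithms, Teia \cite{T93} proved
a lower bound of $1.5$, which has been raised slightly in the partial cost
model \cite{AGS01,A02}. See \cite{B25,ALS26} for recent accounts.

The algorithms \MTF, \TS, \BIT\ and \COMB\ are \emph{projective}: requests
to other items have no influence on which of two items comes first. This
allows an analysis one pair at a time, a method that goes back to Bentley
and McGeoch \cite{BM85}. Amb\"uhl, G\"artner and von Stengel
\cite{AGS00,AGS13} showed that no projective algorithm improves on \COMB.
Their proof in \cite{AGS13}, the simplest we know of, has four stages. It
describes well-behaved (``$M$-regular'') algorithms by so-called critical
requests, and bounds their cost with a table of cases. It then classifies
all projective algorithms through the strongly connected components of an
infinite graph, and finally bounds the probabilities of six kinds of
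irregular behavior.

\paragraph{Our results.}
We give a direct and self-contained proof of their theorem
(Theorem~\ref{t:main}), in the same generality: the algorithm is any
random mixture of deterministic projective algorithms, the list has any
length from three upwards, and $b$ is arbitrary. None of the four stages
is needed. In their place is one statement about five request sequences
(Lemma~\ref{l:five}), proved by sliding a block of requests to a third
item through a sequence of requests to two items. It holds for every
deterministic projective algorithm, so there is no distinction between
regular and irregular ones.

Several ingredients are taken from \cite{AGS13}: a random prefix that
hides how often each item has been requested; the use of sequences with
constant offline cost to show that bad behavior is rare; and the insertion
of requests to a third item. The three nontrivial rounds of our adversary,
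and their proportions $2:1:1$, are shortened forms of the blocks of their
hard sequence. The sliding step is modeled on the pivotal voter proofs of
Arrow's theorem by Barber\`a \cite{B80} and Geanakoplos \cite{G05}, with
projectivity in the role of independence of irrelevant alternatives. What
is new is Lemma~\ref{l:five}, together with a choice of adversary for which
this lemma suffices.

Section~\ref{s:model} fixes the model. Section~\ref{s:five} proves the
lemma on five sequences, and Section~\ref{s:lower} derives the lower bound.

\section{Projective Algorithms}\label{s:model}

We use the model of \cite{AGS13}. Fix the initial list. A deterministic
online algorithm is a map $S$ that assigns to each request sequence
$\sigma$ the list $S(\sigma)$ held after serving it. For a request $s$
following $\sigma$, the algorithm pays for the exchanges that turn
$S(\sigma)$ into $S(\sigma s)$, and then for the access to $s$ in
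$S(\sigma s)$. A free forward move is simulated, at the same total cost, by
making it just before the access.

For items $x,y$, let $\sigma_{xy}$ be the subsequence of $\sigma$ formed
by the requests to $x$ and~$y$, and let $|\sigma|_x$ be the number of
requests to~$x$. We write $S_{xy}(\sigma)=[xy]$ if $x$ precedes $y$ in
$S(\sigma)$, and use the same bracket notation for the relative order of
three items.

\begin{definition}
A deterministic algorithm is \emph{projective} if
$S_{xy}(\sigma)=S_{xy}(\sigma_{xy})$ for all sequences $\sigma$ and all
distinct items $x,y$. A \emph{randomized projective algorithm} is a
probability distribution over deterministic projective algorithms.
\end{definition}

\begin{definition}
A request $s$ following $\sigma$ is a \emph{miss} if $s$ is not the first
item of $S(\sigma)$. In that case we say that $\sigma s$ \emph{ends in a
miss}.
\end{definition}

A miss costs at least one unit: either the list is changed, or $s$ is
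accessed behind some other item. This is the only fact about online costs
that we use.

\section{Five Request Sequences}\label{s:five}

The following lemma is the only place where projectivity enters. The dots
merely set off the last request of each sequence.

\begin{lemma}\label{l:five}
Consider a deterministic projective algorithm and distinct items $x,y,z$.
Let $\alpha$ and $\beta$ be sequences over $\{x,y\}$ that are permutations
of each other, let $i=|\alpha|_x+1$, and let $k\ge0$. Then at least one of
\[
\alpha\,yxy\cdot x,\qquad
\alpha\,xyy\cdot y,\qquad
\beta\,yxy\cdot y,\qquad
z^kx^i\cdot x,\qquad
x^iz^k\cdot z
\]
ends in a miss.
\end{lemma}

\begin{proof}
Suppose that none does, and put $w=\alpha\,yxy$, so that $|w|_x=i$.

For each split $w=uv$, consider the order of $x,y,z$ after $u\,z^k\,v$.
The first sequence gives $S_{xy}(w)=[xy]$, so by projectivity this order
is $[xyz]$, $[xzy]$ or $[zxy]$. If $u$ is empty, then $x$ precedes $z$, by
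the fourth sequence. If $v$ is empty, then $z$ precedes $x$, by the fifth,
and the order is $[zxy]$. Now slide the block $z^k$ through $w$ from left
to right, one request at a time. A step over $x$ leaves the projection to
$\{y,z\}$ unchanged, and a step over $y$ leaves the projection to
$\{x,z\}$ unchanged. Hence no single step leads from $[xyz]$ to $[zxy]$,
and there is a split $w=uv$ for which the order is $[xzy]$.

Let $u'$ and $v'$ be any permutations of $u$ and $v$, respectively. Then
$u'z^kv'$ and $uz^kv$ have the same projection to $\{x,z\}$ and the same
projection to $\{y,z\}$. So after $u'z^kv'$, too, $x$ precedes $z$ and $z$
precedes~$y$. Projecting to $\{x,y\}$ gives
\begin{equation}\label{e:perm}
S_{xy}(u'v')=[xy].
\end{equation}
If $u=\alpha y$, then $\beta\,yxy$ is of the form $u'v'$. Otherwise the two
requests $yx$ that follow $\alpha$ in $w$ lie on the same side of the
split, and swapping them shows that $\alpha\,xyy$ is of the form $u'v'$. By
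(\ref{e:perm}), the third or the second sequence ends in a miss, a
contradiction.
\end{proof}

\section{The Lower Bound}\label{s:lower}

\begin{theorem}[Amb\"uhl, G\"artner and von Stengel \cite{AGS13}]
\label{t:main}
If a randomized projective algorithm is $c$-competitive in the partial
cost model on a list with at least three items, then $c\ge1.6$.
\end{theorem}

The plan is as follows. After a random prefix, the last two sequences of
Lemma~\ref{l:five} rarely end in a miss, and $\alpha$ and $\beta$ no longer
have to be permutations of each other. What remains is an inequality for
three miss probabilities. We then define an adversary that produces each
of the three with probability $1/8$ per round.

Fix a randomized projective algorithm $\calA$ that satisfies
(\ref{e:comp}), where we may assume $c,b\ge0$. Let $x,y,z$ be the first
three items of the initial list, in this order. A sequence $s^it^j$ with
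$s,t\in\{x,y,z\}$ can be served at cost at most $4$ by moving each
requested item to the front. Therefore
\begin{equation}\label{e:B}
\text{the expected number of misses of $\calA$ on $s^it^j$ is at most }
B:=4c+b .
\end{equation}

Let $N$ be a positive integer, and let $\pi=x^py^q$, where $p$ and $q$ are
independent and uniform in $\{0,\dots,N-1\}$. For a sequence $w$ over
$\{x,y\}$, let $\bar w$ be the sequence with $x$ and $y$ interchanged. For
nonempty $w$, define
\[
m(w)=\tfrac12\Pr(\pi w\text{ ends in a miss})
    +\tfrac12\Pr(\pi\bar w\text{ ends in a miss}),
\]
with probabilities taken over $\pi$ and the independent choice made
by~$\calA$. Note that $m(\bar w)=m(w)$.

\begin{lemma}\label{l:three}
For all sequences $\alpha,\beta$ over $\{x,y\}$,
\[
m(\alpha\,yxyx)+m(\alpha\,xyyy)+m(\beta\,yxyy)
\ \ge\ 1-\frac{2B+|\alpha|+|\beta|}{N}.
\]
\end{lemma}

\begin{proof}
Let $d=|\alpha|_x-|\beta|_x$ and $e=|\alpha|_y-|\beta|_y$, and put
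\[
\pi'=x^{(p+d)\bmod N}\,y^{(q+e)\bmod N}.
\]
Then $\pi'$ has the same distribution as $\pi$. The sequences $\pi\alpha$
and $\pi'\beta$ are permutations of each other unless $p+d$ or $q+e$ lies
outside $\{0,\dots,N-1\}$, which has probability at most
$(|d|+|e|)/N\le(|\alpha|+|\beta|)/N$. Let $i=p+|\alpha|_x+1$, and choose
$k$ uniformly and independently in $\{0,\dots,N-1\}$. By
Lemma~\ref{l:five}, with probability at least $1-(|\alpha|+|\beta|)/N$ one
of
\[
\pi\alpha\,yxyx,\qquad \pi\alpha\,xyyy,\qquad \pi'\beta\,yxyy,\qquad
z^kx^{i+1},\qquad x^iz^{k+1}
\]
ends in a miss.

For fixed $k$, the $N$ equally likely sequences $z^kx^{i+1}$ are distinct
prefixes of the longest among them. By (\ref{e:B}), the fourth sequence
therefore ends in a miss with probability at most $B/N$. The same holds
for the fifth, by fixing $i$ and varying~$k$. So the probabilities for the
first three sum to at least $1-(2B+|\alpha|+|\beta|)/N$.

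The argument applies equally with $x$ and $y$ interchanged in $\alpha$,
$\beta$ and the three suffixes, because it uses about $\pi$ only that
$|\pi|_x$ and $|\pi|_y$ are independent and uniform. Averaging the two
bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The request sequence $\sigma$ consists of $\pi$ followed by $n$
\emph{rounds}. At the start of each round, one of $x,y$ is the
\emph{leader}; the first leader is chosen by a fair coin. With leader $x$,
the round is drawn as follows, using fresh randomness. With leader $y$,
interchange $x$ and~$y$.
\begin{center}
\begin{tabular}{l|cccc}
type         & stay  & switch & short & long \\
\hline
requests     & $x$   & $yy\underline{y}$ & $yxx$ &
               $yxy\underline{x}\,\underline{x}$ \\
probability  & $1/2$ & $1/4$  & $1/8$ & $1/8$ \\
next leader  & $x$   & $y$    & $x$   & $x$ \\
offline cost & $0$   & $1$    & $1$   & $2$
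\end{tabular}
\end{center}

\emph{Offline cost.}
Keep $x$ and $y$ in the first two positions. Serving $\pi$ and bringing
the first leader to the front costs at most $2$. After that, change the
list only at the first request of a switch, by moving the new leader to
the front. This gives the last row of the table, so
\begin{equation}\label{e:off}
E[\OPT(\sigma)]\le \tfrac58\,n+2 .
\end{equation}

\emph{Requests that are not underlined.}
Generate a round with leader $x$ request by request. When the part
generated so far is empty, $y$, or $yx$, the next request is $x$ or $y$
with equal probability, independently of the past and of the choice made
by~$\calA$. At most one of the two items is at the front, so this request
is a miss with probability at least $1/2$. The three situations arise with
probabilities $1$, $1/2$ and $1/4$. By symmetry the same holds with
leader~$y$. Thus these requests cause at least
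$\frac12(1+\frac12+\frac14)=\frac78$ expected misses per round.

\emph{Underlined requests.}
For $1\le r<n$, let $F_r$ count the misses among the following requests:
the two underlined requests of round $r$ if that round is long, and the
underlined request of round $r+1$ if round $r$ is a stay and round $r+1$
is a switch. Each of these two cases has probability $1/8$, and no request
is counted for two values of~$r$.

Condition on the rounds before round $r$, up to interchanging $x$ and~$y$.
That is, for some fixed $\tau$ they either form $\tau$ and leave $x$ as
leader, or form $\bar\tau$ and leave $y$ as leader. The two possibilities
are equally likely, and all rounds are independent of $\pi$ and of the
choice made by~$\calA$. Hence the conditional expectation of $F_r$ is
\[
\tfrac18\bigl(m(\tau\,yxyx)+m(\tau\,x\,yyy)+m(\tau\,yxyxx)\bigr).
\]
By symmetry of $m$, the last term equals $m(\bar\tau x\,yxyy)$. So this is
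the sum in Lemma~\ref{l:three} for $\alpha=\tau$ and $\beta=\bar\tau x$.
Since $|\alpha|+|\beta|\le10n$, we obtain
\[
E[F_r]\ge\frac18\Bigl(1-\frac{2B+10n}{N}\Bigr).
\]

\emph{Comparison.}
Add the two kinds of misses, average (\ref{e:comp}) over the finitely many
possible sequences $\sigma$, and use (\ref{e:off}):
\[
\frac78\,n+\frac{n-1}{8}\Bigl(1-\frac{2B+10n}{N}\Bigr)
\ \le\ E[\calA(\sigma)]\ \le\ c\Bigl(\frac58\,n+2\Bigr)+b .
\]
Letting $N\to\infty$ gives $n-\frac18\le c(\frac58n+2)+b$ for every $n$,
and therefore $c\ge8/5$.
\end{proof}

\section{Conclusions}

The proof shows where the ratio $8/5$ comes from. Against an offline cost
of at most $5/8$ per round, every online algorithm pays $7/8$ for failing
to predict coin tosses. The underlined requests are predictable, but
Lemma~\ref{l:five} prevents a competitive projective algorithm from being
ready for all of them, and this costs the remaining $1/8$.

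Only misses were counted, so the bound persists if the online algorithm
may rearrange its list for free after each access. An algorithm with a
ratio below $1.6$, projective or not, must violate the inequality of
Lemma~\ref{l:three}.

The classification of projective algorithms in \cite{AGS13} is of
independent interest, and we have bypassed it rather than reproved it. We
also leave open the question raised there of whether the bound holds in
the full cost model, where each access costs one unit more.

\begin{thebibliography}{99}

\bibitem{ALS26}
I.~S. Ai, J.~Li, and C.~Stein.
List update with time windows and delays without batch-serving.
arXiv:2611.17083, 2026.

\bibitem{A98}
S.~Albers.
Improved randomized on-line algorithms for the list update problem.
\emph{SIAM J. Comput.}, 27:682--693, 1998.

\bibitem{ASW95}
S.~Albers, B.~von Stengel, and R.~Werchner.
A combined BIT and TIMESTAMP algorithm for the list update problem.
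\emph{Inform. Process. Lett.}, 56:135--139, 1995.

\bibitem{A02}
C.~Amb\"uhl.
\emph{On the List Update Problem}.
PhD thesis, ETH Z\"urich, 2002.

\bibitem{AGS00}
C.~Amb\"uhl, B.~G\"artner, and B.~von Stengel.
Optimal projective algorithms for the list update problem.
In \emph{Proc. ICALP 2000}, LNCS 1853, pages 305--316, 2000.

\bibitem{AGS01}
C.~Amb\"uhl, B.~G\"artner, and B.~von Stengel.
A new lower bound for the list update problem in the partial cost model.
\emph{Theoret. Comput. Sci.}, 268:3--16, 2001.

\bibitem{AGS13}
C.~Amb\"uhl, B.~G\"artner, and B.~von Stengel.
Optimal lower bounds for projective list update algorithms.
\emph{ACM Trans. Algorithms}, 9(4):31:1--31:18, 2013.
Our description follows the version arXiv:1002.2440.

\bibitem{B80}
S.~Barber\`a.
Pivotal voters: a new proof of Arrow's theorem.
\emph{Economics Letters}, 6:13--16, 1980.

\bibitem{B25}
M.~Basiak, M.~Bienkowski, M.~B\"ohm, M.~Chrobak, {\L}.~Je\.z, J.~Sgall,
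and A.~Tatarczuk.
A 3.3904-competitive online algorithm for list update with uniform costs.
In \emph{Proc. ESA 2025}, pages 76:1--76:15, 2025.

\bibitem{BM85}
J.~L. Bentley and C.~C. McGeoch.
Amortized analyses of self-organizing sequential search heuristics.
\emph{Comm. ACM}, 28:404--411, 1985.

\bibitem{G05}
J.~Geanakoplos.
Three brief proofs of Arrow's impossibility theorem.
\emph{Economic Theory}, 26:211--215, 2005.

\bibitem{I91}
S.~Irani.
Two results on the list update problem.
\emph{Inform. Process. Lett.}, 38:301--306, 1991.

\bibitem{RWS94}
N.~Reingold, J.~Westbrook, and D.~D. Sleator.
Randomized competitive algorithms for the list update problem.
\emph{Algorithmica}, 11:15--32, 1994.

\bibitem{ST85}
D.~D. Sleator and R.~E. Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Comm. ACM}, 28:202--208, 1985.

\bibitem{T93}
B.~Teia.
A lower bound for randomized list update algorithms.
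\emph{Inform. Process. Lett.}, 47:5--9, 1993.

\end{thebibliography}

\end{document}
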